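\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title[Sedimentation for the 3D NSVFP equations]{Eventual regularity and sedimentation of large weak solutions to the 3D Navier-Stokes-Vlasov-Fokker-Planck equations with gravity}
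\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a cloud of inertial Brownian particles that falls under gravity through a viscous incompressible fluid filling $\R^3$. Gravity supplies energy for all time, so the free energy is not a Lyapunov functional. We determine the large time behavior of every weak solution, with no restriction on the mass of the cloud or the size of the data. The fluid velocity has no singular points after a finite time. The cloud disperses, becomes Gaussian, and settles at the terminal velocity of a single particle. The fluid converges in $L^2$ to an explicit wake, and its kinetic energy tends to $m^2|g|/(16\pi)$, where $m$ is the mass and $g$ is the gravity. The main step is an inequality for the linear kinetic equation, which shows that no incompressible flow can hold inertial particles together at a bounded rate of dissipation.
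\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Navier-Stokes-Vlasov-Fokker-Planck (NSVFP) system with gravity,
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=\int_{\R^3}(v-u)f\,dv,\\
&\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((g+u-v)f-\nabla_vf\big)=0,\\
&\nabla\cdot u=0,
\end{aligned}\right.
\end{equation}
for $t>0$ and $x,v\in\R^3$. The unknowns are the velocity $u(t,x)$ and pressure $P(t,x)$ of the fluid and the distribution $f(t,x,v)\ge0$ of the particles. The constant vector $g\neq0$ is the gravity corrected for buoyancy. In these units it is also the terminal velocity of one particle in a fluid at rest.

A heavy cloud drags the fluid along and at first falls faster than a single particle. The flow that it creates could keep it together, and could become singular at arbitrarily late times. We show that neither happens. We first describe the earlier work.

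{\it The NSVFP system without gravity.} Chae-Kang-Lee \cite{CKL} constructed global weak solutions. Duan-Shi-Wang-Yu \cite{DSWY} constructed suitable weak solutions in $\R^3$ and, assuming more than fifteen velocity moments, proved that the singular set has zero one-dimensional parabolic Hausdorff measure. Their bounds deteriorate as $t\to\infty$ and do not say whether singularities ever stop. Solutions near a Maxwellian were studied by Goudon-He-Moussa-Zhang \cite{GHMZ} and, without viscosity, by Carrillo-Duan-Moussa \cite{CDM}. Dechicha-Hmidi \cite{DH} recently proved convergence to equilibrium for large weak solutions on the torus, using the decay of the free energy.

{\it The Vlasov-Navier-Stokes system and sedimentation.} Without Brownian motion and gravity, small solutions in $\R^3$ were described by Han-Kwan \cite{HK} and Danchin \cite{Da}. The closest result with gravity that we know is due to Ertzbischoff \cite{Er}. It concerns small data in a half-space, where the particles are removed by an absorbing floor. The limit of small inertia in a Stokes fluid was treated by H\"ofer \cite{Ho}. In $\R^3$ no particle is removed, and the total force on the mixture is $mg$ for all time.

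{\it The Navier-Stokes and Boussinesq equations.} Leray \cite{Le} proved that his weak solutions are regular after a finite time, and Caffarelli-Kohn-Nirenberg \cite{CKN} bounded the singular set of suitable solutions. Leray's argument needs $\int_0^T\|\nabla u\|_2^2\,dt=o(\sqrt T)$. A persistent force of fixed $L^1$ norm is critical for this condition. Indeed, for the Boussinesq system with a temperature of nonzero mean, Brandolese-Schonbek \cite{BS} showed that the energy can grow like $\sqrt t$, even for small data.

We assume
\begin{equation}\label{eq:data}
u_{in}\in L^2_\sigma(\R^3),\qquad 0\le f_{in}\in L^\infty(\R^6),\qquad (1+|x|^2+|v|^3)f_{in}\in L^1(\R^6),
\end{equation}
and $m:=\int f_{in}>0$. These are the hypotheses of the existence theorem in \cite{DSWY}.

\begin{definition}\label{def}
A pair $(u,f)$ is a weak solution of \eqref{eq:sys} with data \eqref{eq:data} if:

(i) $u\in C_w([0,\infty);L^2_\sigma)\cap L^2_{loc}([0,\infty);\dot H^1)$, $0\le f\in L^\infty_{loc}([0,\infty);L^\infty)$ and $(1+|x|^2+|v|^3)f\in L^\infty_{loc}([0,\infty);L^1)$;

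(ii) \eqref{eq:sys} and the initial conditions hold in the sense of distributions;

(iii) for $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{equation}\label{eq:EI}
\frac12\|u(t)\|_2^2+\int_s^t\|\nabla u\|_2^2\le\frac12\|u(s)\|_2^2+\int_s^t\!\!\int\cF\cdot u,\qquad \cF:=\int(v-u)f\,dv .
\end{equation}
\end{definition}

Such solutions exist, see Proposition \ref{prop:exist}. We write
\[
\rho=\int f\,dv,\qquad \mu(v)=\frac{e^{-|v|^2/2}}{(2\pi)^{3/2}},\qquad \Gamma_t(x)=\frac{e^{-|x|^2/4t}}{(4\pi t)^{3/2}},
\]
and we let $x_\parallel=x\cdot g/|g|$ and $x_\perp=x-x_\parallel g/|g|$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $g\ne0$, and let $(u,f)$ be any weak solution of \eqref{eq:sys} with data \eqref{eq:data}. There are an absolute constant $\kappa>0$, and constants $T_*$ and $C$ depending only on $g$, $m$ and the norms in \eqref{eq:data}, with the following properties.

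(i) For $t\ge T_*$ we have $\|u(t)\|_\infty\le Ct^{-1/2-\kappa}$. In particular $u$ has no singular point after $T_*$.

(ii) For $t\ge T_*$ we have $\|\rho(t)\|_\infty\le Ct^{-3/2}$ and
\[
\big\|f(t)-m\,\Gamma_t(x-gt)\,\mu(v-g)\big\|_{L^1(\R^6)}\le Ct^{-1/4},\qquad
\Big|\frac1m\int vf(t)\,dxdv-g\Big|\le Ct^{-3/4}.
\]

(iii) As $t\to\infty$, $\|u(t)-\Theta_t\|_2\to0$, where
\[
\Theta_t(x)=\frac{m}{4\pi t}\,e^{-|x_\perp|^2/4t}\,\mathbf 1_{\{0<x_\parallel<|g|t\}}\,\frac g{|g|}.
\]
In particular $\frac12\|u(t)\|_2^2\to m^2|g|/(16\pi)$.
\end{theorem}

\begin{remark}
The limit state is not an equilibrium. The cloud has size $\sqrt t$ and is followed by a wake of length $|g|t$, whose energy does not decay. We make no claim about regularity before $T_*$. Our bound for $T_*$ is very large, and we do not claim that $\kappa$ or the rates $t^{-1/4}$, $t^{-3/4}$ are optimal.
\end{remark}

The proof of Theorem \ref{thm:main} rests on an estimate for the linear equation
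\begin{equation}\label{eq:K}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((u-v)f-\nabla_vf\big)=0,
\end{equation}
to which the kinetic part of \eqref{eq:sys} reduces in a falling frame. Set
\[
a(t)=\|\nabla u\|_2^2,\qquad G(t)=\int|u-v|^2f\,dxdv,\qquad D(t)=\int\frac{|(u-v)f-\nabla_vf|^2}{f}\,dxdv .
\]
We call $(u,f)$ a \emph{regular pair} if $u$ is a step function of $t$ whose values are divergence-free fields in $C_c^\infty(\R^3)$, and $f\ge0$ solves \eqref{eq:K} with Schwartz data. No equation is imposed on $u$.

\begin{theorem}\label{thm:lin}
For all $m,\ep>0$ there is $C=C(m,\ep)$ such that, for every regular pair of mass $m$, every integer $T\ge2$ and every $0<\sigma\le1$,
\[
\int_2^T\!\!\int(\rho-\sigma)_+|u|\,dxdt\le\ep\int_0^T(a+D)\,dt+C\sigma^{-1/3}.
\]
\end{theorem}

\begin{remark}
For a density carried by an incompressible flow, an estimate of this kind follows from Nash's inequality \cite{Na}. Inertial particles are different, because their velocity field is compressible, as Maxey \cite{Ma} observed. The flow can concentrate them, and we know nothing about $u$ beyond its total dissipation, which may occur in violent bursts. We measure the particle velocity relative to the solution of a damped Burgers equation, driven by a Lipschitz truncation of $u$. In these variables we prove level set inequalities whose error grows like the power $4/3$ of the dissipation. Any power below $3/2$ would be small enough to show that a fixed fraction of the particles escapes from any trap and does not return.

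Theorem \ref{thm:lin} gives the critical bound $\int_0^Ta\le C\sqrt T$. Settling then gives a power gain, since the cloud keeps moving into fluid that it has not yet stirred.

Several tools are borrowed. The Lipschitz truncation is that of Acerbi-Fusco \cite{AF}. The reduction of a Vlasov equation with strong friction to a velocity field appears in Jabin \cite{Ja}. The corrector in Lemma \ref{lem:level} follows Dolbeault-Mouhot-Schmeiser \cite{DMS}, and it is applied to truncations in the manner of De Giorgi, as in \cite{GIMV}. Gaining integrability from the Kolmogorov kernel goes back to Pascucci-Polidoro \cite{PP}. See also Chen-Ren \cite{CR} for kinetic equations with supercritical drifts.
\end{remark}

Section 2 contains the basic estimates for \eqref{eq:K}. Section 3 contains the level set inequalities, and Section 4 proves Theorem \ref{thm:lin}. The work of gravity is estimated in Section 5. Sections 6 and 7 prove Theorem \ref{thm:main}. The Appendix treats local regularity of the fluid and existence. In Sections 2--4 the constants may depend on $m$. In \eqref{eq:poly} and in Sections 5--7 they may also depend on $g$ and the norms of the data.

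\section{Uniform estimates for the kinetic equation}

\subsection{The falling frame and the moments}
From now on $u(t,x)$ and $f(t,x,v)$ stand for $u(t,x+gt)$ and $f(t,x+gt,v+g)$. Then $f$ solves \eqref{eq:K}, and with $j=\int vf\,dv$,
\begin{equation}\label{eq:NS}
\partial_tu-g\cdot\nabla u+u\cdot\nabla u-\Delta u+\nabla P=\cF=\rho g+j-\rho u .
\end{equation}
Inequality \eqref{eq:EI} is unchanged. Let $M_k=\int|v|^kf\,dxdv$. For $0\le k<l$ and any function $c(x)$, splitting the velocity integral gives
\begin{equation}\label{eq:interp}
\Big\|\int|v-c|^kf\,dv\Big\|_{\frac{3+l}{3+k}}\le C\|f\|_\infty^{\frac{l-k}{3+l}}\Big(\int|v-c|^lf\,dxdv\Big)^{\frac{3+k}{3+l}} .
\end{equation}
For a weak solution, $\rho$ and $j$ are therefore bounded in $L^1\cap L^2$ and $L^1\cap L^{3/2}$ on finite time intervals. By the Sobolev inequality, $\int\rho|u|\le C\|\rho\|_{6/5}\sqrt a$ and $\int\rho|u|^2\le C\|\rho\|_{3/2}\,a$.

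The mass is conserved. Test \eqref{eq:K} with $\la v\ra=(1+|v|^2)^{1/2}$, $|v|^2$ and $|v|^3$, using cut-offs and \eqref{eq:interp}. With $y=(m+M_3)^{1/6}$ we obtain
\begin{gather}
\frac d{dt}\int\la v\ra f\le\min\Big\{\sqrt{mG}+3m,\ \int\rho|u|-\int\la v\ra f+4m\Big\},\label{eq:M1}\\
\frac12M_2'=3m-M_2+\int u\cdot j,\qquad y'\le-\frac y3+C+C\|f\|_\infty^{1/6}\sqrt a .\label{eq:M23}
\end{gather}
Let $E=\frac12\|u\|_2^2+\frac12M_2$ and $\cW(t)=\int_0^t\int\rho|u|$. Adding \eqref{eq:EI} and the identity for $M_2$ gives, for weak solutions,
\begin{equation}\label{eq:energy}
E(t)+\int_0^t(a+G)\le E(0)+3mt+|g|\cW(t).
\end{equation}
Since $\int\rho|u|\le\sqrt{mG}+\sqrt{2mE}$, it follows that
\begin{equation}\label{eq:poly}
E(t)+\cW(t)\le C(1+t)^2 .
\end{equation}
For a regular pair, $H=\int f\log(f/\mu)\,dxdv$ satisfies
\begin{equation}\label{eq:H}
H'=-D-\int u\cdot(j-\rho u),\qquad D=G+\int\frac{|\nabla_vf|^2}f-6m\ge G-6m .
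\end{equation}

\subsection{The fundamental solution}
For $\alpha\in\{-1,0,1\}$, let $S_\alpha(\tau)$ be the solution operator of $\partial_tf+v\cdot\nabla_xf=\Delta_vf+\alpha\nabla_v\cdot(vf)$, and write $S=S_1$. The kernel of $S(\tau)$ issued from $(x_0,v_0)$ is the Gaussian with mean $(x_0+(1-e^{-\tau})v_0,\,e^{-\tau}v_0)$ and, in each coordinate direction, covariance
\[
\begin{pmatrix}2\tau-3+4e^{-\tau}-e^{-2\tau}&(1-e^{-\tau})^2\\(1-e^{-\tau})^2&1-e^{-2\tau}\end{pmatrix}.
\]
The standard deviations are comparable to $\varpi(\tau):=\min(\tau^{3/2},\tau^{1/2})$ and $\min(\tau^{1/2},1)$, and the correlation stays away from $1$. So the kernel is bounded by a product of Gaussians of comparable widths, and a derivative in $v_0$ costs a factor $C\tau^{-1/2}$. The same holds for $\alpha=0,-1$ when $\tau\le1$.

Put $\|h\|_{q,k}=\int\la v\ra^k\|h(\cdot,v)\|_{L^q_x}dv$ for $k=0,1$. For $1\le r\le q\le\infty$, Young's inequality gives
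\begin{equation}\label{eq:S1}
\|S(\tau)h\|_{q,k}+\tau^{1/2}\|S(\tau)\nabla_vh\|_{q,k}\le C\varpi(\tau)^{-3(\frac1r-\frac1q)}\|h\|_{r,k}.
\end{equation}
For $\tau\le1$ and all three values of $\alpha$ it gives
\begin{equation}\label{eq:S2}
\begin{gathered}
\|S_\alpha(\tau)h\|_2\le C\tau^{-3}\|h\|_1,\qquad \|S_\alpha(\tau)h\|_2\le C\tau^{-3/4}\|h\|_{L^2_vL^{3/2}_x},\\
\|S_\alpha(\tau)h\|_{6/5,0}\le C\tau^{-3/4}\|h\|_1 .
\end{gathered}
\end{equation}

\subsection{Approximation by regular pairs}

\begin{lemma}\label{lem:approx}
Let $(u,f)$ be a weak solution and $T<\infty$. There are regular pairs $(u^n,f^n)$ of mass $m$ such that $u^n\to u$ in $L^2(0,T;\dot H^1)$ and, uniformly on $[0,T]$,
\[
\int\la v\ra^2|f^n-f|\,dxdv+\|\rho^n-\rho\|_{6/5}+\|\rho^n-\rho\|_{3/2}+\|j^n-j\|_{6/5}\to0 .
\]
The data $f^n(0)$ converge in $L^1((1+|x|^2+|v|^3)dxdv)$ and are bounded by $C\|f_{in}\|_\infty$. Moreover, for $s<t$,
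\begin{equation}\label{eq:duh}
f(t)=S(t-s)f(s)-\int_s^tS(t-r)\nabla_v\cdot(uf)(r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Choose $u^n$ and $f^n(0)$ by density. The maximum principle and \eqref{eq:M23} bound $f^n$ uniformly in the class of Definition \ref{def}(i). Let $\phi$ be a Schwartz solution on $[0,t]$ of the adjoint of \eqref{eq:K} with drift $u^n$. Then
\[
\int(f-f^n)\phi\,dxdv\Big|_0^t=\int_0^t\!\!\int f\,(u-u^n)\cdot\nabla_v\phi .
\]
The drift does not enter the $L^2$ identity for $\phi$, so $\|\phi(0)\|_2+\|\nabla_v\phi\|_{L^2_{t,x,v}}\le C_T\|\phi(t)\|_2$. Also $\|f(u-u^n)\|_2^2\le\|f\|_\infty\|\rho\|_{3/2}\|u-u^n\|_6^2$. Hence $f^n\to f$ in $C([0,T];L^2)$. The moment bounds and \eqref{eq:interp} give the stated convergence. The same duality with $u^n$ replaced by $0$ gives \eqref{eq:duh}.
\end{proof}

\subsection{Estimates on unit time intervals}

\begin{lemma}\label{lem:ultra}
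For regular pairs and for weak solutions, and for $t\ge1$,
\[
\|f(t)\|_\infty\le Cm\Big(1+\int_{t-1}^ta\Big)^{12}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:approx} it suffices to treat a regular drift on $[0,1]$. Let $\Lambda=1+\|u\|_{L^2(0,1;L^6)}$. Let $h$ be a Schwartz solution of
\[
\partial_th+v\cdot\nabla_xh+u\cdot\nabla_vh=\Delta_vh+\alpha\nabla_v\cdot(vh),\qquad\alpha=\pm1,
\]
with $\|h(0)\|_1=1$, and put $Y=\|h\|_2$. Then $\|h(t)\|_1\le1$ and $(Y^2)'=3\alpha Y^2-2\|\nabla_vh\|_2^2$. For $r\in[3t/4,t]$ and $\tau\le t/4$, Duhamel's formula and \eqref{eq:S2} give
\[
Y(r)\le C\tau^{-3}+C\int_{r-\tau}^r(r-r')^{-3/4}\|u\|_6\|\nabla_vh\|_2\,dr'.
\]
Averaging in $r$ and using the $L^2$ identity, we find $Y(t)\le C\tau^{-3}+Ct^{-1}\tau^{1/4}\Lambda\,Y(t/2)$. Take $\tau=(c\,t/\Lambda)^4$ with $c$ small. Then $t^{12}Y(t)\le C\Lambda^{12}+\frac12(t/2)^{12}Y(t/2)$, and so $Y(t)\le C(\Lambda/t)^{12}$.

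After reversing $t$ and $v$, the adjoint of \eqref{eq:K} becomes the equation with $\alpha=-1$, up to a factor $e^{3t}$. Thus the solution operator of \eqref{eq:K} over half a unit of time maps $L^1$ to $L^2$, and $L^2$ to $L^\infty$, with norm at most $C\Lambda^{12}$.
\end{proof}

The next lemma shows that $\int\rho|u|$ is sublinear in the dissipation.

\begin{lemma}\label{lem:burst}
For a regular pair and $k\ge2$, let $K=1+\int_{k-2}^{k+1}(a+G)$. Then
\[
\int_k^{k+1}\!\!\int\rho|u|\le CK^{9/10},\qquad \sup_{[k,k+1]}\big(\|f\|_\infty+M_2+\|\rho\|_{5/3}\big)\le C(K).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ultra}, $\|f\|_\infty\le CK^{12}$ on $[k-1,k+1]$. For $\beta(f)=f\log(1+f)$ we have
\[
\frac d{dt}\int\beta(f)+\int\beta''(f)|\nabla_vf|^2=3\int\frac{f^2}{1+f}\le3m,\qquad \beta''(f)\ge\frac1{1+f}.
\]
So $I=\int_{\{f>1\}}|\nabla_vf|^2/f$ satisfies $\int_{k-1}^kI\le C\log(2K)$. The function $f_1=(f-1)_+$ obeys
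\[
(\partial_t+v\cdot\nabla_x-\Delta_v)f_1\le\mathbf 1_{\{f>1\}}\big((v-u)\cdot\nabla_vf+3f\big),
\]
and the right side has $L^1$ norm at most $\sqrt{GI}+3m$. Apply Duhamel's formula for $S_0$ on $[t-\tau,t]$ with $\tau=\frac12K^{-1/2}$. By \eqref{eq:S2},
\[
\int_{k-1/2}^k\|f_1(t)\|_{6/5,0}\,dt\le C\tau^{-3/4}+C\tau^{1/4}\sqrt{K\log 2K}\le CK^{3/8}\sqrt{\log2K}.
\]
By \eqref{eq:interp} with $c=u$ and interpolation with $L^1$, we also have $\|\int\min(f,1)\,dv\|_{6/5}\le CG^{1/4}$. Hence there is $t'\in[k-\frac12,k]$ at which $a+G\le CK$ and $\|\rho\|_{6/5}\le CK^{3/8}\sqrt{\log 2K}$. At that time
\[
\int\la v\ra f\le m+\sqrt{mG}+\int\rho|u|\le CK^{7/8}\sqrt{\log2K}\le CK^{9/10}.
\]
By \eqref{eq:M1} this bound persists up to time $k+1$. The first claim follows, because $\int\rho|u|\le\sqrt{mG}+\int|v|f$.

At time $t'$, \eqref{eq:interp} gives $\|\rho\|_{5/3}\le C(K)$, so $M_2\le2G+2\int\rho|u|^2\le C(K)$. Afterwards $M_2'\le6m+\int\rho|u|^2\le6m+C(K)M_2^{1/2}a$. This and \eqref{eq:interp} give the second claim.
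\end{proof}

\section{Construction of the level set inequalities}

Throughout Sections 3 and 4, $(u,f)$ is a regular pair.

\subsection{Construction of the reference velocity}
Let $a_k=\int_k^{k+1}a$ for integers $k\ge0$.

\begin{lemma}\label{lem:U}
There is a field $U(t,x)$, Lipschitz in $t$ and smooth with compact support in $x$, with the following properties. Put
\[
A=\nabla U,\qquad e=u-(\partial_tU+U\cdot\nabla U+U),\qquad \bar a=\|A\|_2^2+\|\tr A\|_1 .
\]
Then $\|A\|_\infty\le1/20$, and for all integers $k\ge0$ and $T\ge1$,
\[
\int_k^{k+1}\|e\|_1\,dt\le Ca_k^{4/3},\qquad \int_0^T\bar a\le C\int_0^Ta .
\]
\end{lemma}

\begin{proof}
Let $\lambda_0$ be a small absolute constant. For $t\in[k,k+1)$ with $a(t)>0$, set $\lambda(t)=\lambda_0\sqrt{a(t)/a_k}$, so that $\int_k^{k+1}\lambda\le\lambda_0$. Let $\Omega_t$ be the set where the maximal function of $|\nabla u(t)|$ exceeds $\lambda(t)$. It is bounded, and $|\Omega_t|\le Ca(t)/\lambda^2=Ca_k$. Outside $\Omega_t$ the field $u(t)$ is $C\lambda$-Lipschitz. Let $u^*(t)$ be a $C\lambda$-Lipschitz extension, as in \cite{AF}. Since $\nabla u^*=\nabla u$ almost everywhere outside $\Omega_t$,
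\begin{gather*}
\|\nabla u^*\|_2^2\le Ca,\qquad \|\nabla\cdot u^*\|_1\le C\lambda|\Omega_t|\le C\sqrt{a\,a_k},\\
\|u-u^*\|_1\le|\Omega_t|^{5/6}\|u-u^*\|_6\le Ca_k^{5/6}\sqrt a .
\end{gather*}
We take $u^*=0$ and $\lambda=0$ when $a(t)=0$. After a slight mollification, $u^*$ is a step function with values in $C_c^\infty$ and satisfies the same bounds.

Solve $\partial_tU+U\cdot\nabla U+U=u^*$ with $U(0)=0$ by characteristics. Then $e=u-u^*$, which gives the bound on $e$. Along characteristics $A'+A+A^2=\nabla u^*$, so
\[
\|A(t)\|_\infty\le\int_0^te^{-(t-r)}\big(\|A\|_\infty^2+C\lambda\big)\,dr .
\]
For small $\lambda_0$ this gives $\|A\|_\infty\le1/20$, and the solution is global and smooth in $x$. The equation for $A$ then yields
\[
\frac d{dt}\|A\|_2^2+\|A\|_2^2\le Ca,\qquad \frac d{dt}\|\tr A\|_1+\|\tr A\|_1\le4\|A\|_2^2+\|\nabla\cdot u^*\|_1 .
\]
Integration in time finishes the proof.
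\end{proof}

Define
\[
\cE=\bar a+\|e\|_1,\qquad b_k=\int_k^{k+1}(a+\bar a+D),\qquad \cB=\int_0^T(a+D).
\]
Lemma \ref{lem:U} gives
\begin{equation}\label{eq:budget}
\int_k^{k+1}\cE\le C\big(b_k+b_k^{4/3}\big),\qquad \sum_{k<T}b_k\le C\cB .
\end{equation}

\subsection{The two inequalities}
Let $\mu_U=\mu(v-U(t,x))$. For a nonnegative integrable function $q$ and a level $s>0$, define
\[
\cN_s[q]=\int(q-s\mu_U)_+\,dxdv,\qquad \cV_s[q]=\int_{\{q>s\mu_U\}}\mu_U\,dxdv\le\frac1s\int q .
\]
Thus $\cN_s$ is the mass above the level $s$, and $\cV_s$ is the volume of the level set. Put $\Psi(z)=\min(z,z^{1/3})$.

\begin{lemma}\label{lem:level}
Let $q\ge0$ be any integrable solution of \eqref{eq:K} on $[t_1,t_2]$ with the drift $u$. With absolute constants $C$,
\begin{align}
\cN_{2s}[q(t_2)]&\le\cN_s[q(t_1)]+Cs\int_{t_1}^{t_2}\cE,\label{eq:L1}\\
\int_{t_1}^{t_2}\Psi(\cV_s[q])\,dt&\le\frac Cs\int q\,dxdv+C\int_{t_1}^{t_2}\cE .\label{eq:L2}
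\end{align}
\end{lemma}

\begin{proof}
By linearity we may take $s=1$. By density and Fatou's lemma we may take $q$ in the Schwartz class. Let $w=v-U(t,x)$ and $q=\mu(w)h(t,x,w)$. With $z=e-Aw$ and $\mathcal L=\Delta_w-w\cdot\nabla_w$, equation \eqref{eq:K} becomes
\[
\partial_th+(w+U)\cdot\nabla_xh+z\cdot\nabla_wh-\mathcal Lh=(z\cdot w)h,\qquad \nabla_w\cdot z=-\tr A .
\]
Hence, for a function $\zeta=\zeta(h)$,
\begin{equation}\label{eq:ren}
\partial_t\zeta+(w+U)\cdot\nabla_x\zeta-\mathcal L\zeta=-\zeta''|\nabla_wh|^2-z\cdot\nabla_w\zeta+(z\cdot w)h\zeta'=:\Sigma .
\end{equation}
We write $\overline F=\int F\mu\,dw$.

\textbf{Step 1. Proof of \eqref{eq:L1}.}
Let $\beta(h)$ vanish for $h\le1$, with $\beta''=\mathbf 1_{[1,2]}$. Then $(h-2)_+\le\beta\le(h-1)_+$, and $\gamma=h\beta'-\beta$ takes values in $[0,3/2]$. Integrate \eqref{eq:ren} with $\zeta=\beta$. The two terms containing $\beta\tr A$ cancel, and we obtain
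\[
\frac d{dt}\int\overline\beta\,dx+\int\overline{\beta''|\nabla_wh|^2}\,dx=\int\overline{\gamma\,z\cdot w}\,dx .
\]
Gaussian integration by parts gives
\[
\overline{\gamma\,z\cdot w}=\overline{\gamma\,e\cdot w}-\overline\gamma\,\tr A-\overline{h\beta''\,\nabla_wh\cdot Aw}\le C\big(|e|+|\tr A|+|A|^2\big)+\tfrac12\overline{\beta''|\nabla_wh|^2}.
\]
This proves \eqref{eq:L1}. Applied to $2q$, it also shows that $d(t,x):=\overline{\mathbf 1_{\{1/2\le h\le1\}}|\nabla_wh|^2}$ satisfies
\begin{equation}\label{eq:d}
\int_{t_1}^{t_2}\!\!\int d\,dxdt\le C\int q+C\int_{t_1}^{t_2}\cE .
\end{equation}

\textbf{Step 2. Moment equations for a truncation.}
Let $\zeta(h)$ be smooth and nondecreasing, equal to $0$ for $h\le1/2$ and to $1$ for $h\ge1$. Let $\chi(w)=cwe^{-|w|^2}$, with $c$ chosen so that $\overline{\chi\otimes w}=I$. Put $n=\overline\zeta\in[0,1]$ and $J=\overline{\chi\zeta}$. By \eqref{eq:ren},
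\begin{align*}
(\partial_t+U\cdot\nabla)n+\nabla\cdot R_1&=\overline\Sigma,\\
(\partial_t+U\cdot\nabla)J+\nabla n+\nabla\cdot R_2&=R_3+\overline{\chi\Sigma},
\end{align*}
where $R_1=\overline{w\zeta}$, $R_2=\overline{(\chi\otimes w-I)\zeta}$ and $R_3=-\overline{(\nabla_w\zeta\cdot\nabla_w)\chi}$. The Gaussian Poincar\'e inequality gives $|J|+|R_1|+|R_2|+|R_3|\le C\sqrt d$. Clearly $|J|\le Cn$. We claim that
\begin{equation}\label{eq:Sigma}
|\overline\Sigma|+|\overline{\chi\Sigma}|\le C\big(d+|A|^2+|\tr A|+|e|\big).
\end{equation}
The term with $\zeta''$ contributes $Cd$. The terms with $e$ contribute $C|e|$, after an integration by parts in $w$. The term $Aw\cdot\nabla_w\zeta$ contributes $C|A|\sqrt d$. In the term $(Aw\cdot w)h\zeta'$, the Poincar\'e inequality lets us replace $h\zeta'$ by its average, at a cost $C|A|\sqrt d$. What remains is controlled by $\overline{Aw\cdot w}=\tr A$ and $\overline{\chi\,Aw\cdot w}=0$. This proves \eqref{eq:Sigma}.

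\textbf{Step 3. Proof of \eqref{eq:L2}.}
Let $\phi$ be the kernel of $(1-\Delta)^{-1}$. The functions $\nabla\phi$ and $|x||\nabla^2\phi|$ are integrable. Define
\[
\mathcal C=\int J\cdot\nabla\phi*n\,dx,\qquad \cD=\int\nabla n\cdot\nabla\phi*n\,dx=\|\nabla\phi*n\|_2^2+\|\nabla^2\phi*n\|_2^2 .
\]
Both $\nabla\phi*n$ and $\nabla\phi*J$ are bounded by an absolute constant, and $|\mathcal C|\le C\|n\|_1\le C\int q$. The terms with $U$ contribute to $\mathcal C'$ the amount $\int J\cdot\Xi+\int\tr A\;J\cdot\nabla\phi*n$, where
\[
\Xi(x)=\int\nabla\phi(x-y)\,\big[(U(x)-U(y))\cdot\nabla n(y)\big]\,dy .
\]
We integrate by parts in $y$ and use $0\le n\le1$ and $\|U-U(\cdot-x)\|_2\le|x|\|A\|_2$. This gives $\|\Xi\|_2\le C\|A\|_2$. The other terms are estimated by Step 2, and we find
\[
\mathcal C'+\cD\le C\|d\|_1^{1/2}\big(\cD^{1/2}+\|A\|_2\big)+C\|d\|_1+C\cE .
\]
By \eqref{eq:d}, the time integral of $X:=\cD+\|d\|_1$ is bounded by the right side of \eqref{eq:L2}.

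Finally, write $\zeta=(\zeta-n)+(n-\phi*n)+\phi*n$. The first two terms have squared norm at most $CX$ in $L^2(\mu\,dwdx)$, and $\|\phi*n\|_6^2\le CX$. Since $\zeta=1$ on $\{h>1\}$, Chebyshev's inequality gives $\cV_1\le C(X+X^3)$. Hence $\Psi(\cV_1)\le CX$.
\end{proof}

For the full solution $f$ we write $\cN_s$ and $\cV_s$ without brackets. Discarding the bursts gives a bound that is linear in $\cB$.

\begin{lemma}\label{lem:skip}
For $0<s\le1$, we have $\int_0^T\Psi(\cV_s)\,dt\le C\big(s^{-1}+s^{-1/4}\cB\big)$.
\end{lemma}

\begin{proof}
There are at most $Cs^{3/4}\cB$ intervals $[k,k+1]$ with $b_k>s^{-3/4}$, and each contributes at most $(m/s)^{1/3}$. The rest of $[0,T]$ consists of at most $1+Cs^{3/4}\cB$ intervals. On their union $\int\cE\le Cs^{-1/4}\cB$, by \eqref{eq:budget}. Apply \eqref{eq:L2} on each of them.
\end{proof}

\section{Dispersion of the cloud}

\subsection{Escape of a fixed amount of mass}
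We say that an integer $p\ge0$ is \emph{$(K,L)$-good} if $\sum_{k=p}^{p+l-1}b_k\le Kl$ for all $1\le l\le L$. In the next lemma it is essential that $c$ does not depend on $s$.

\begin{lemma}\label{lem:escape}
For $K\ge1$ and $0<\delta\le1$ there are $c,s_1>0$, depending only on $K$, $\delta$ and $m$, with the following property. Let $0<s\le s_1$ and $L=\lceil10s^{-7/10}\rceil$, and let $p$ be $(K,L)$-good. Let $q$ solve \eqref{eq:K} for $t\ge p$, with $0\le q\le f$ and $\int q\ge\delta$. Then at some time $t\in[p,p+L]$ there is a function $q'$ such that
\[
0\le q'\le q(t),\qquad q'\le s\mu_U(t),\qquad\int q'\ge c .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$, $\delta$ and $m$.

\textbf{Step 1. Reaching a low level.}
By Lemma \ref{lem:burst} and $G\le D+6m$, we have $\|f\|_\infty+M_2\le C$ at time $p+3$. So for some $R\le C$, the function $q(p+3)\mathbf 1_{\{|v|\le R\}}$ has mass at least $\delta/2$. Normalize it to mass one and call it $q_0$. Then $q_0\le C$ and $\frac\delta2q_0\le q(p+3)$.

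Let $q_1(t)$ be the solution of \eqref{eq:K} with $q_1(p+3)=q_0$, and let $q_2(t)=S(t-p-3)q_0$. By \eqref{eq:S1}, $\|q_2\|_{\infty,0}\le C$, and so $\int q_2|u|^2\le Ca$. The functions $q_2$ and $q_1$ are the laws of two Langevin processes whose drifts differ by $u$. Girsanov's theorem bounds their relative entropy:
\[
\int q_2\log\frac{q_2}{q_1}(t)\le\frac14\int_{p+3}^t\!\int q_2|u|^2\le C\int_{p+3}^ta .
\]
Fix a large integer $\tau$, to be chosen below. Since $p$ is good, there is $t_1\in[p+3+\tau,p+3+2\tau]$ with $\bar a(t_1)\le C$. Then $\|U(t_1)\|_\infty\le C$, because $U$ is Lipschitz and bounded in $L^6$. At time $t_1$ we have $\int q_2\log_+(q_2/q_1)\le C\tau$, $q_2\le C\tau^{-3/2}$ and $\int|v|^2q_2\le C$. By Chebyshev's inequality there are $R'\le C$ and $\epsilon=e^{-C\tau}$ such that
\[
q^{(1)}:=q_2(t_1)\,\mathbf 1_{\{|v|\le R'\}}\,\mathbf 1_{\{q_1(t_1)\ge\epsilon q_2(t_1)\}}
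\]
has mass between $1/2$ and $1$. Moreover,
\[
\tfrac12\epsilon\delta\,q^{(1)}\le q(t_1),\qquad q^{(1)}\le s_1\mu_U(t_1),\qquad s_1:=C_*\tau^{-3/2},
\]
with $C_*$ independent of $\tau$. For large $\tau$ we have $\tau\le s_1^{-7/10}$, so $t_1\le p+5s_1^{-7/10}$.

\textbf{Step 2. Descending through the levels.}
Let $s_i=4^{1-i}s_1$. Suppose that $s_i>s$, and that at a time $t_i\le p+7s_i^{-7/10}-s_i^{-7/10}$ we have a function $q^{(i)}\le s_i\mu_U(t_i)$ of mass at most $1$. Evolve it by \eqref{eq:K} on $[t_i,t_i+s_i^{-7/10}]$. Since $p$ is good, \eqref{eq:budget} shows that on this interval
\[
\int\cE\,dt\le C\big(s_i^{-7/10}\big)^{4/3}=Cs_i^{-14/15}.
\]
By \eqref{eq:L1}, $\cN_{2s_i}[q^{(i)}]\le Cs_i^{1/15}$ throughout the interval. By \eqref{eq:L2}, at some time $t_{i+1}$ of the interval $\Psi(\cV_{s_i/4}[q^{(i)}])\le Cs_i^{-3/10}$, and hence $\cV_{s_i/4}[q^{(i)}]\le Cs_i^{-9/10}$. At that time
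\[
\cN_{s_i/4}[q^{(i)}]\le\cN_{2s_i}[q^{(i)}]+2s_i\cV_{s_i/4}[q^{(i)}]\le Cs_i^{1/15}.
\]
Set $q^{(i+1)}=\min\big(q^{(i)}(t_{i+1}),s_{i+1}\mu_U\big)$. The bound on $t_{i+1}$ needed to continue holds, since $7\le6\cdot4^{7/10}$.

The total loss of mass is at most $C\sum s_i^{1/15}\le Cs_1^{1/15}$. We now fix $\tau$ so large that this is below $1/4$. Stop at the first $i$ with $s_i\le s$. Then $t_i\le p+L$, and $q'=\frac12\epsilon\delta\,q^{(i)}$ has the required properties with $c=\epsilon\delta/8$.
\end{proof}

\begin{lemma}\label{lem:rare}
For all $s_0,\delta,\ep\in(0,1]$ there is $C=C(m,s_0,\delta,\ep)$ such that
\[
\big|\{t\in[0,T]:\cN_{s_0}(t)>2\delta\}\big|\le\ep\cB+C .
\]
\end{lemma}

\begin{proof}
Fix $K\ge1$, and let $c$ and $s_1$ be given by Lemma \ref{lem:escape} for $4K$ and $\delta$. Let $n=\lceil m/c\rceil+1$. For $s\le s_1$ let $L$ be as in that lemma, and put $\Lambda=4nL$. Consider an integer $k$ with $\Lambda\le k<T$ and
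\begin{equation}\label{eq:window}
b_{k-\Lambda}+\dots+b_k\le K\Lambda .
\end{equation}
Start at $p=k-\Lambda$. If $p$ is $(4K,L)$-good, select it and advance by $L$. Otherwise advance by some $l\le L$ with $b_p+\dots+b_{p+l-1}>4Kl$. Stop when $p>k-L$. By \eqref{eq:window}, the steps of the second kind have total length at most $\Lambda/4$. So we select at least $n$ good points, and the corresponding intervals $[p,p+L)$ are disjoint and lie in $[k-\Lambda,k]$.

Apply Lemma \ref{lem:escape} to $f$ at the first good point. Evolve the resulting $q'$ by \eqref{eq:K} and subtract it from $f$. The remainder is a nonnegative solution, to which we apply the lemma at the next good point. We continue until the remainder has mass less than $\delta$, which takes at most $n$ steps. Thus, for $t\in[k,k+1]$, the function $f(t)$ is the sum of that remainder and at most $n$ solutions, each of which started below $s\mu_U$ inside the window. By \eqref{eq:L1}, \eqref{eq:budget} and \eqref{eq:window},
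\[
\cN_{2ns}(t)\le\delta+Cns(K\Lambda)^{4/3}\le\delta+C(K,n)\,s^{1/15}.
\]
Choose $s$ so small that $2ns\le s_0$ and the last term is at most $\delta$. Then $\cN_{s_0}\le2\delta$ on $[k,k+1]$.

Summing over $k$ shows that \eqref{eq:window} fails for at most $C\cB/K$ values of $k$, with $C$ absolute. Take $K=C/\ep$. The interval $[0,\Lambda]$ gives the additive constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}
We choose constants $s_0\le1$, $K$ and $\delta$, in this order, depending on $m$ and $\ep$. By monotonicity in $\sigma$, we may assume that $\sigma=2^{-i}s_0$ for an integer $i\ge0$. With $h=f/\mu_U$,
\[
(\rho-\sigma)_+\le\int(h-\sigma)_+\mu_U\,dv=\sum_s\rho_s+\rho^\sharp .
\]
Here $s$ runs over the dyadic multiples of $\sigma$ in $[\sigma,s_0)$, and
\[
\rho_s=\int\min\big((h-s)_+,s\big)\mu_U\,dv,\qquad\rho^\sharp=\int(h-s_0)_+\mu_U\,dv .
\]

\textbf{Step 1. The low levels.}
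Jensen's inequality and $\cV_s\le m/s$ give $\|\rho_s\|_{6/5}^2\le s^2\cV_s^{5/3}\le Cs^{2/3}\Psi(\cV_s)$. By Lemma \ref{lem:skip},
\[
\sum_s\int_0^T\!\!\int\rho_s|u|\le C\sqrt\cB\sum_s\big(s^{-1/6}+s^{5/24}\sqrt\cB\big)\le C\sigma^{-1/6}\sqrt\cB+Cs_0^{5/24}\cB .
\]
For $s_0$ small, this is at most $2\ep\cB+C(\ep)\sigma^{-1/3}$.

\textbf{Step 2. The bursts.}
For $2\le k<T$ let $b_k^*=b_{k-2}+b_{k-1}+b_k$. If $b_k^*>K$ and $K$ is large, Lemma \ref{lem:burst} gives $\int_k^{k+1}\int\rho|u|\le C(b_k^*)^{9/10}\le\ep b_k^*$. These intervals contribute at most $C\ep\cB$. Let $Z$ be the union of the other intervals $[k,k+1]\subset[2,T]$. On $Z$ we have $\|f\|_\infty+\|\rho\|_{5/3}\le C(K)$.

\textbf{Step 3. The high levels on $Z$.}
Let $\psi=(\sqrt h-\frac12\sqrt{s_0})_+$, viewed as a function of $w=v-U$. Then $(h-s_0)_+\le4\psi^2$. Gaussian integration by parts gives $\overline{|w|^2\psi^2}\le6\overline{\psi^2}+4\overline{|\nabla_w\psi|^2}$, and therefore
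\[
\overline{\psi^2}\le2\,\overline{\mathbf 1_{\{|w|\le4\}}\psi^2}+\overline{|\nabla_w\psi|^2}.
\]
For $|w|\le4$ we have $\psi^2\le C\|f\|_\infty\mathbf 1_{\{h>s_0/4\}}$. Also
\[
\int\overline{|\nabla_w\psi|^2}\,dx\le\frac14\int f\,|\nabla_v\log f+v-U|^2\le D+C\|\rho\|_{3/2}(a+\bar a).
\]
Hence $\cN_{s_0}\le C(K)(\cV_{s_0/4}+D+a+\bar a)$ on $Z$. Since $\cV_{s_0/4}\le4m/s_0$, Lemma \ref{lem:skip} gives $\int_Z\cN_{s_0}\le C(K,s_0)(1+\cB)$.

Interpolation between $L^1$ and $L^{5/3}$ gives $\|\rho^\sharp\|_{6/5}^2\le C(K)\cN_{s_0}^{7/6}$ on $Z$. So
\[
\int_Z\|\rho^\sharp\|_{6/5}^2\le C(K,s_0)\Big(\delta^{1/6}(1+\cB)+\big|\{t\le T:\cN_{s_0}>2\delta\}\big|\Big).
\]
Choose $\delta$ small, and then apply Lemma \ref{lem:rare} with a sufficiently small coefficient of $\cB$. The right side becomes at most $\ep^2\cB+C$. Therefore $\int_Z\int\rho^\sharp|u|\le C\ep\cB+C(\ep)$. Adding the three steps and renaming $\ep$ proves the theorem. \qed

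\section{The work of gravity}

From here on, $(u,f)$ is a weak solution in the falling frame.

\begin{proposition}\label{prop:work}
Let $\eta=1/100$. For all $T\ge1$, we have $\int_0^Ta\le CT^{1/2-\eta}$.
\end{proposition}

\begin{proof}
We may assume that $T\ge2$ is an integer.

\textbf{Step 1. The critical bound.}
Take the regular pairs of Lemma \ref{lem:approx}. By \eqref{eq:H}, for $t\le T$,
\[
\int_0^tD^n=H^n(0)-H^n(t)-\int_0^t\!\!\int u^n\cdot(j^n-\rho^nu^n).
\]
The last term converges, and $H^n(0)\le C$. Comparison with a Gaussian gives
\[
H^n(t)\ge\int\rho^n\log\rho^n\ge-C\log\Big(2+\int|x|^2\rho^n\Big).
\]
Since $\int|x|^2\rho^n(t)\le C+2t\int_0^tM_2^n$, \eqref{eq:poly} shows that $\liminf_nH^n(t)\ge-C\log T$. Adding \eqref{eq:EI}, we obtain
\begin{equation}\label{eq:free}
\frac12\|u(t)\|_2^2+\int_0^ta+\limsup_n\int_0^tD^n\le C\log T+|g|\cW(T),\qquad t\le T .
\end{equation}
Apply Theorem \ref{thm:lin} to $(u^n,f^n)$ with $\ep=1/(2|g|)$ and let $n\to\infty$. We use \eqref{eq:free}, and \eqref{eq:poly} on $[0,2]$. This gives, for $0<\sigma\le1$,
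\begin{equation}\label{eq:W}
\cW(T)\le C\log T+C\sigma^{-1/3}+2\int_0^T\!\!\int\min(\rho,\sigma)|u| .
\end{equation}
We have $\|\min(\rho,\sigma)\|_{6/5}\le C\sigma^{1/6}$. For $\sigma=T^{-3/2}$, the last term is therefore at most $CT^{1/4}(\int_0^Ta)^{1/2}$. With \eqref{eq:free} and \eqref{eq:energy} we conclude that
\begin{equation}\label{eq:crit}
\cW(T)+\int_0^Ta+\sup_{t\le T}\|u(t)\|_2^2\le C\sqrt T,\qquad\int_0^TG\le CT .
\end{equation}

\textbf{Step 2. Localization of the cloud.}
For a function $\varphi(x+v)$, equation \eqref{eq:K} gives
\begin{equation}\label{eq:Y}
\frac d{dt}\int\varphi(x+v)f=\int\big(u(x)\cdot\nabla\varphi(x+v)+\Delta\varphi(x+v)\big)f .
\end{equation}
Take $\varphi=(T+|\cdot|^2)^{1/2}$ and use \eqref{eq:M1} and \eqref{eq:crit}. This yields $\int|x|\rho(t)\le C\sqrt T$ for $t\le T$.

\textbf{Step 3. Decay of the local energy.}
Let $R=T^{1/2+2\eta}$ and $Y=\int_0^T\int_{|x|\le R}|u|^2$. We claim that $Y\le CT^{4/3+2\eta}$. This is the step that uses $g\ne0$.

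Let $\tilde u$ be the velocity in the original frame, where the ball $|x|\le R$ has center $gt$. Put $\ell=T^{5/12}$ and $u^\ell=e^{\ell^2\Delta}\tilde u$. By \eqref{eq:crit},
\[
\int_0^T\|\tilde u-u^\ell\|_2^2\le C\ell^2\sqrt T=CT^{4/3}.
\]
The fluid equation and the bound $\|\cF\|_1\le|g|m+\sqrt{mG}$ give
\[
\|\partial_tu^\ell\|_2\le C\big(\ell^{-2}\|u\|_2+\ell^{-5/2}\|u\|_2^2+\ell^{-3/2}\|\cF\|_1\big)\le CT^{-13/24}\big(1+\sqrt G\big).
\]
Divide $[0,T]$ into $\lceil T^{1/3}\rceil$ equal intervals, and on each one replace $u^\ell$ by its value at the left endpoint. The squared error in $L^2_{t,x}$ is at most $CT^{4/3}T^{-13/12}\int_0^T(1+G)\le CT^{5/4}$.

A fixed point of space lies in the moving ball for a time at most $2R/|g|$. So the frozen fields contribute at most $CT^{1/3}R\sup\|u\|_2^2\le CT^{4/3+2\eta}$. This proves the claim.

\textbf{Step 4. Conclusion.}
Use \eqref{eq:W} with $\sigma=T^{-3/2+3\eta}$, so that $\sigma^{-1/3}=T^{1/2-\eta}$. The region $|x|\le R$ contributes to the integral at most
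\[
C\sigma(TR^3)^{1/2}Y^{1/2}\le CT^{5/12+7\eta}\le CT^{1/2-\eta}.
\]
By Step 2, the region $|x|>R$ carries mass at most $CT^{-2\eta}$. It contributes at most
\[
C\sigma^{1/6}T^{-5\eta/3}\int_0^T\sqrt a\le CT^{1/2-7\eta/6}.
\]
Hence $\cW(T)\le CT^{1/2-\eta}$, and \eqref{eq:free} finishes the proof.
\end{proof}

\section{Eventual regularity}

Let $N=\int\la v\ra f\,dv$, so that $\|N\|_q\le\|f\|_{q,1}$ and $|\rho g+j|\le CN$.

\subsection{Decay of the particles under a small drift}

\begin{lemma}\label{lem:decay}
There is an absolute constant $\ep_0>0$ with the following property. Suppose that $\|u(t)\|_{12}\le\ep_0(1+t-t_0)^{-3/8}$ on $[t_0,t^*)$. Then for $t_0+1\le t<t^*$ and $12/11\le q\le\infty$,
\[
\|N(t)\|_q\le C\big(m+\|f(t_0)\|_{1,1}\big)(t-t_0)^{-\frac32(1-\frac1q)},
\]
with $C$ absolute.
\end{lemma}

\begin{proof}
We first check that the norms $\|f\|_{q,k}$ are locally bounded on $(t_0,t^*)$. For $q=12/11$ this follows from H\"older's inequality in $v$ and the bounds on $\|f\|_\infty$ and $M_3$. By \eqref{eq:duh} and \eqref{eq:S1} we may decrease $1/q$ by $1/40$ at a time, since $\frac12+\frac92(\frac1{12}+\frac1{40})<1$. Finitely many steps reach $q=\infty$. The hypothesis survives if $t_0$ is moved to the right. By a limiting argument we may therefore assume that these norms are bounded near $t_0$.

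Let $\tau=t-t_0$, and apply \eqref{eq:duh} on $[t-\tau/2,t]$. By \eqref{eq:S1}, $\|f(t)\|_{q,k}$ is at most
\[
C\varpi(\tau)^{-3(1-\frac1q)}\sup_{[t_0,t]}\|f\|_{1,k}+\frac{C\ep_0}{(1+\tau)^{3/8}}\int_0^{\tau/2}r^{-\frac12}\varpi(r)^{-\frac14}dr\,\sup_{[t-\tau/2,t]}\|f\|_{q,k}.
\]
The integral is at most $C(1+\tau)^{3/8}$. For small $\ep_0$ we can absorb the last term in the supremum of $\varpi(\tau)^{3(1-1/q)}\|f\|_{q,k}$. Thus
\[
\|f(t)\|_{q,k}\le C\varpi(\tau)^{-3(1-1/q)}\sup_{[t_0,t]}\|f\|_{1,k}.
\]
For $k=0$ and $q=12/11$ this gives $\int\rho|u|\le Cm\max(1,\tau^{-3/8})$. Then \eqref{eq:M1} shows that $\|f(t)\|_{1,1}\le\|f(t_0)\|_{1,1}+Cm$. The case $k=1$ is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
Let $T$ be large. The constants $C$ below do not depend on $T$.

\textbf{Step 1. A good starting time.}
By Proposition \ref{prop:work} and the weak $L^1$ bound for the maximal function, there is $t_0\in[T,2T]$ with
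\[
\int_{t_0-r}^{t_0+r}a\le CT^{-1/2-\eta}r\qquad(0<r\le T).
\]
For $r\ge T$ we use Proposition \ref{prop:work} directly. Altogether,
\begin{equation}\label{eq:small}
\int_{t_0-2}^{t_0+r}a\le CT^{-\eta}\sqrt r\qquad\text{for all }r\ge1 .
\end{equation}
Lemma \ref{lem:ultra} gives $\|f(t)\|_\infty\le C(1+t)^6$ for all $t$, and $\|f(t)\|_\infty\le C$ for $|t-t_0|\le\sqrt T$. Integrate the inequality for $y$ in \eqref{eq:M23}. For $|t-t_0|\le2$, the times before $t_0-\sqrt T$ contribute $O(T^Ce^{-\sqrt T/3})$, and the later times contribute $O(1)$. Hence $M_3\le C$, and by \eqref{eq:interp},
\begin{equation}\label{eq:start}
\|N\|_1+\|N\|_{3/2}+\|\rho\|_2\le C\qquad\text{on }[t_0-2,t_0+2].
\end{equation}

\textbf{Step 2. From the particles to the fluid.}
Write $\hat t=1+t-t_0$. Suppose that for some $t^*>t_0$,
\begin{equation}\label{eq:force}
\|N(t)\|_{3/2}\le C_1(2+\hat t)^{-1/2},\qquad\|\rho(t)\|_2\le C_1(2+\hat t)^{-3/4}\qquad\text{on }[t_0-2,t^*).
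\end{equation}
Let $t\in[t_0,t^*)$ and $\ell^2=\theta\hat t$, with $\theta\le1/2$. By \eqref{eq:small} there is $s\in[t-\ell^2,t-\ell^2/2]$ from which \eqref{eq:EI} holds and at which $\|u(s)\|_6^2\le C\ell^{-2}T^{-\eta}\hat t^{1/2}$. On $[s,t]$ we have
\[
\ell^{1/2}\|u(s)\|_6+\ell\|\rho g+j\|_{3/2}\le C\big(\theta^{-1/4}T^{-\eta/2}+C_1\theta^{1/2}\big),\qquad\ell^{1/2}\|\rho\|_2\le CC_1\theta^{1/4}.
\]
If these quantities are small, Lemma \ref{lem:fluid}, applied in the original frame, gives
\begin{equation}\label{eq:u12}
\|u(t)\|_{12}\le C\big(\theta^{-5/8}T^{-\eta/2}+C_1\theta^{1/8}\big)\hat t^{-3/8}.
\end{equation}
Choose $\theta$ small in terms of $C_1$, and then $T$ large. We get $\|u(t)\|_{12}\le\frac12\ep_0\hat t^{-3/8}$ on $[t_0,t^*)$. Lemma \ref{lem:fluid} also shows that $u$ is continuous in $L^{12}$ and bounded in $L^6$ on this interval.

\textbf{Step 3. Continuation.}
Let $C_1$ be the constant in \eqref{eq:force} that results from \eqref{eq:start} and Lemma \ref{lem:decay}. It does not depend on $T$. Fix $\theta$ and $T$ as in Step 2. Let $[t_0,t^*)$ be the largest interval on which $u$ is continuous in $L^{12}$ and $\|u\|_{12}\le\ep_0\hat t^{-3/8}$. By \eqref{eq:start} and Step 2, $t^*\ge t_0+2$. By Lemma \ref{lem:decay}, \eqref{eq:force} holds. So Step 2 improves $\ep_0$ to $\ep_0/2$ on $[t_0,t^*)$ and bounds $\|u\|_6$ there.

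Suppose that $t^*<\infty$. The norms $\|\rho\|_2$ and $\|j\|_{3/2}$ are locally bounded in time. Apply Lemma \ref{lem:fluid} with $\ell$ small and $s$ close to $t^*$. It shows that $u$ is continuous in $L^{12}$ across $t^*$, which contradicts maximality. Hence $t^*=\infty$, and Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:Nq}
\|N(t)\|_q\le Ct^{-\frac32(1-\frac1q)}\qquad(1\le q\le\infty,\ t\ge2t_0).
\end{equation}

\textbf{Step 4. The bound in $L^\infty$.}
For large $t$, Proposition \ref{prop:work} allows us to repeat Step 2 with $t^{-\eta}$ in place of $T^{-\eta}$. With $\theta=t^{-2\eta/3}$, \eqref{eq:u12} becomes $\|u(t)\|_{12}\le Ct^{-3/8-\eta/12}$. By \eqref{eq:Nq}, $\|\cF\|_{12}\le Ct^{-11/8}$. Duhamel's formula for \eqref{eq:NS} on $[t-\tau,t]$, with $\tau\le t/2$, gives
\[
\|u(t)\|_\infty\le C\tau^{-1/8}t^{-3/8-\eta/12}+C\tau^{1/4}t^{-3/4-\eta/6}+C\tau^{7/8}t^{-11/8}.
\]
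Taking $\tau=t^{1-\eta/12}$ proves (i) with $\kappa=7\eta/96$. \qed

\section{Large time behavior}

We prove parts (ii) and (iii) of Theorem \ref{thm:main}. The bound on $\|\rho\|_\infty$ is contained in \eqref{eq:Nq}. Fix a time $t_1$ after which (i) and \eqref{eq:Nq} hold. Below we take $t\ge2t_1$.

\textbf{Step 1. The Gaussian profile.}
Since $u$ is bounded after $t_1$, the moment equations show that $M_3\le C$. Formula \eqref{eq:Y} with $\varphi=|\cdot|^2$, together with $\|u\|_\infty\le Ct^{-1/2}$, gives $\int|x|^2\rho\le Ct$. Comparing the Gaussian kernel of Section 2.2 with $\Gamma_t\mu$, we have
\[
\|S(t-t_1)f(t_1)-m\Gamma_t\mu\|_1\le Ct^{-1/2}.
\]
By \eqref{eq:duh} and \eqref{eq:S1},
\begin{equation}\label{eq:gauss}
\|f(t)-m\Gamma_t\mu\|_1\le Ct^{-1/2}+C\int_{t_1}^t(t-s)^{-1/2}\int\rho|u|\,dx\,ds\le Ct^{-\kappa}.
\end{equation}

Let $r=\cF-m\Gamma_tg$. By \eqref{eq:gauss} and the bound on $M_2$, we have $\|j\|_1\le Ct^{-\kappa/2}$, and so $\|r\|_1\le Ct^{-\kappa/2}$. Moreover $|r|\le C(N+\Gamma_t)$. Hence $\|r\|_\infty\le Ct^{-3/2}$, and H\"older's inequality gives $\int\la x/\sqrt t\ra^{4/3}|r|\,dx\le C$. By interpolation,
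\[
\omega(t):=\int\la x/\sqrt t\ra^{6/5}|r|\,dx\le Ct^{-\kappa/20}.
\]

\textbf{Step 2. The wake.}
Let $\PP$ be the Leray projection, and let $\mathcal T(\tau)\phi=(e^{\tau\Delta}\phi)(\cdot+g\tau)$. Then \eqref{eq:NS} gives
\[
u(t)=\mathcal T(t-t_1)u(t_1)+\int_{t_1}^t\mathcal T(t-s)\PP\big(m\Gamma_sg+r-\nabla\cdot(u\otimes u)\big)ds=:u_0+u_1+u_2+u_3 .
\]
The term $u_0$ is bounded in $L^2$ and tends to $0$.

Since $e^{(t-s)\Delta}\Gamma_s=\Gamma_t$, in the original frame $u_1=\PP\Theta'_t$, where
\[
\Theta'_t(x)=mg\int_{t_1}^t\Gamma_t(x-gs)\,ds .
\]
This field is obtained from $\Theta_t$ by replacing the indicator function with the one-dimensional heat evolution, at time $t$, of $\mathbf 1_{\{|g|t_1<x_\parallel<|g|t\}}$. So $\|\Theta'_t-\Theta_t\|_2\le Ct^{-1/4}$. Also $\nabla\cdot\Theta_t'=m\Gamma_t(\cdot-gt_1)-m\Gamma_t(\cdot-gt)$, whose $\dot H^{-1}$ norm is at most $Ct^{-1/4}$. Therefore $\|u_1-\Theta_t\|_2\le Ct^{-1/4}$. A direct computation gives $\|\Theta_t\|_2^2=m^2|g|/(8\pi)$.

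For $u_2$, let $\psi_s=e^{(t-s)\Delta}r(s)$. We use the $L^\infty$ bound on $r$ for $s\ge t/2$ and the $L^1$ bound for $s\le t/2$, and obtain $\|\psi_s\|_\infty\le Ct^{-3/2}$. Also $\int\la x/\sqrt t\ra^{6/5}|\psi_s|\,dx\le C\omega(s)$. For every $x$,
\[
\int_\R\Big\la\frac{x+g(t-s)}{\sqrt t}\Big\ra^{-6/5}ds\le\frac{C\sqrt t}{|g|}.
\]
The Cauchy--Schwarz inequality in $s$ now gives
\[
\|u_2\|_2^2\le C\sqrt t\int_{t_1}^t\!\int\la x/\sqrt t\ra^{6/5}|\psi_s|^2\,dxds\le\frac Ct\int_{t_1}^t\omega(s)\,ds\longrightarrow0 .
\]
Finally, by (i),
\[
\|u_3\|_2\le C\int_{t_1}^t(t-s)^{-1/2}s^{-1/2-\kappa}\|u(s)\|_2\,ds\le Ct^{-\kappa}\sup_{[t_1,t]}\|u\|_2 .
\]
By \eqref{eq:poly}, $\|u\|_2\le C$ up to any fixed time, so this estimate shows that $\sup_t\|u(t)\|_2\le C$. Then $u_3\to0$ in $L^2$. This proves (iii).

\textbf{Step 3. The rates.}
We now have $\int\rho|u|\le\|\rho\|_2\|u\|_2\le Ct^{-3/4}$. Inserting this in \eqref{eq:gauss} gives the rate $t^{-1/4}$. The identity $\frac d{dt}\int j=-\int j+\int\rho u$ gives $|\int j|\le Ct^{-3/4}$. Returning to the original frame, we obtain (ii). \qed

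\appendix
\section{Local regularity and existence}

The first result is the classical local theory of Leray and Serrin, with a force and a damping term. It is stated in the original frame.

\begin{lemma}\label{lem:fluid}
There are absolute constants $c,C>0$ with the following property. Let $(u,f)$ be a weak solution, write $\cF=\Phi-\rho u$, and suppose that \eqref{eq:EI} holds from the time $s$. Let $0<t-s\le\ell^2$, and assume that on $[s,t]$
\[
\ell^{1/2}\|u(s)\|_6+\ell\|\Phi\|_{L^\infty L^{3/2}}\le\nu\le c,\qquad\ell^{1/2}\|\rho\|_{L^\infty L^2}\le c .
\]
Then $u\in C((s,t];L^{12})$, and for $s<t'\le t$,
\[
\|u(t')\|_6\le C\nu\ell^{-1/2},\qquad\|u(t')\|_{12}\le C\nu\ell^{-1/2}(t'-s)^{-1/8}.
\]
\end{lemma}

\begin{proof}
We regard $\Phi$ and $\rho$ as given, and rescale so that $\ell=1$. Consider
\[
w(t')=e^{(t'-s)\Delta}u(s)+\int_s^{t'}e^{(t'-r)\Delta}\PP\big(\Phi-\rho w-\nabla\cdot(w\otimes w)\big)dr .
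\]
The operators $e^{\tau\Delta}\PP:L^{3/2}\to L^6$ and $e^{\tau\Delta}\PP\nabla\cdot:L^3\to L^6$ have norm at most $C\tau^{-3/4}$. For small $c$, the contraction principle gives a solution with $\|w\|_6\le C\nu$. Into $L^{12}$ the same operators have norm at most $C\tau^{-7/8}$, which gives the bound and the continuity in $L^{12}$.

The iterates are also bounded in $L^2$, because $\|w\otimes w\|_{3/2}\le\|w\|_2\|w\|_6$. Hence the right side of the equation for $w$ lies in $L^2H^{-1}$, and $w$ belongs to the energy class. The weak-strong argument of \cite{Se}, together with \eqref{eq:EI}, gives for $z=u-w$
\[
\frac12\|z(t')\|_2^2+\int_s^{t'}\!\!\int\big(|\nabla z|^2+\rho|z|^2\big)\le C\int_s^{t'}\|w\|_6\|z\|_2^{1/2}\|\nabla z\|_2^{3/2}.
\]
Gr\"onwall's inequality shows that $z=0$.
\end{proof}

The next statement is not used in the proof of Theorem \ref{thm:main}. It follows from Leray's construction, as for $g=0$ in \cite{CKL,DSWY}.

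\begin{proposition}\label{prop:exist}
For all data satisfying \eqref{eq:data} there is a weak solution in the sense of Definition \ref{def}.
\end{proposition}

\begin{proof}
Let $\theta_\ep$ be an even mollifier. In \eqref{eq:K} and \eqref{eq:NS}, replace $u$ by $\theta_\ep*u$ in the kinetic drift, in the advecting field and in $\cF$, and then mollify $\cF$. By \eqref{eq:S1}, the Duhamel formulas define a contraction in $C([0,\tau];L^2\times L^1(\la v\ra dxdv))$ for small $\tau$. The energy balance \eqref{eq:energy} holds with the mollified drift, so the solution is global. By the maximum principle and \eqref{eq:M23}, it is bounded in the class of Definition \ref{def}(i), uniformly in $\ep$.

On a finite time interval the force is then bounded in $L^2(L^1\cap L^{3/2})$, and the pressure is bounded in $L^{5/3}_{t,x}$. The moment in $x$ shows that the $L^2L^{6/5}$ norm of the force on $\{|x|>R\}$ tends to $0$ as $R\to\infty$, uniformly in $\ep$. Test the fluid equation with $u$ times a cut-off to this region. The flux terms are $O(1/R)$, so the energy in $\{|x|>R\}$ is uniformly small.

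By the Aubin--Lions lemma, a subsequence of the velocities converges strongly in $L^2L^q(\R^3)$ for $2\le q<6$, and in $L^2(\R^3)$ at almost every time. The functions $f$, $\rho$ and $j$ converge weakly-$*$ in $L^\infty$, $L^\infty L^2$ and $L^\infty L^{3/2}$. This suffices to pass to the limit in the equations and in the integrals of $\rho g\cdot u$, $j\cdot u$ and $\rho|u|^2$. Lower semicontinuity gives \eqref{eq:EI}.
\end{proof}

\end{document}
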